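\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{{\bf G}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\zz}{{\bf z}}
\newcommand{\f}{{\bf f}}
\newcommand{\F}{{\bf F}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Kolmogorov systems coupled up to the second order]
{On Kolmogorov systems coupled up to the second order:
well-posedness and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

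\begin{abstract}
We study the Cauchy problem in $C_b(\Rd;\Rm)$ for strongly parabolic systems
with unbounded coefficients which are coupled also through the second-order
derivatives, so that no maximum principle is available. If the drift is
dissipative and its derivatives are suitably dominated by the rate at which
it returns from infinity, we construct an evolution operator, show that it is
strong Feller, and obtain a weighted gradient estimate and a compactness
criterion. We then prove that a restriction of this kind cannot be avoided:
a constant principal part gives a well-posed problem for all smooth
dissipative drifts if and only if it can be diagonalized. For drifts with
dissipation of order $|x|^p$, the two regimes are separated by the growth
$|x|^{3p/2}$ of the second derivatives.
\end{abstract}

\maketitle

\section{Introduction}

For a single parabolic equation, an unbounded drift is no obstacle to solving
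the Cauchy problem in the space of bounded and continuous functions. The
maximum principle gives existence, a Lyapunov function gives uniqueness, and
nothing has to be known about the derivatives of the drift (see \cite{KLL}).
The extensions of this theory to systems have been confined to classes in
which some form of the maximum principle survives. The aim of this paper is
to find out what happens when it does not.

We consider the operators
\begin{equation}\label{op}
\A(t)\uu=\sum_{h,k=1}^dQ^{hk}(t,x)D_{hk}\uu+b(t,x)\cdot\nabla\uu
+\sum_{h=1}^dB^h(t,x)D_h\uu+C(t,x)\uu,
\end{equation}
where $\uu$ takes values in $\Rm$, the drift $b$ is a vector field, and
$Q^{hk}=Q^{kh}$, $B^h$, $C$ are real $m\times m$ matrices. All of them may be
unbounded. We write $Q(\xi)=\sum Q^{hk}\xi_h\xi_k$ and assume strong
parabolicity, that is, the Legendre--Hadamard condition
$Q(\xi)\eta\cdot\eta>0$ for $\xi,\eta\ne0$. Given $0\le s<T$ and
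$\f\in C_b(\Rd;\Rm)$, we look for a bounded classical solution of
\begin{equation}\label{CP}
\left\{\begin{array}{ll}
D_t\uu=\A(t)\uu & \text{in }(s,T]\times\Rd,\\
\uu(s,\cdot)=\f & \text{in }\Rd,
\end{array}\right.
\end{equation}
that is, a solution in
$C_b([s,T]\times\Rd;\Rm)\cap C^{1,2}((s,T]\times\Rd;\Rm)$.

Systems coupled only through $C$ were studied in \cite{HLPRS,DL}. Addona,
Angiuli, Lorenzi and Tessitore \cite{AALT} allowed first-order coupling. They
constructed the evolution operator, studied its integral representation and
its compactness, and proved a weighted gradient estimate, which they applied
to stochastic differential games. In their work all the equations have the
same principal part. In \cite{AnLo,AdLo} the diffusion may change from one
equation to another, but the matrices $Q^{hk}$ are still diagonal.
Second-order coupling has been treated in $L^p$ with $1<p<\infty$ (see
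\cite{ALM}). The classical theory of parabolic systems \cite{Eid} admits
unbounded lower-order coefficients when they are dominated by a dissipative
potential. We know of no result in $C_b(\Rd;\Rm)$ for systems coupled at the
second order and driven by a drift of superlinear growth. Such a coupling is
present in the Lam\'e and complex Ginzburg--Landau operators, in
cross-diffusion models, and in the linearized Nash system of a game whose
players control the diffusion.

Two questions arise. Is there a theory in $C_b(\Rd;\Rm)$ for a general
principal part? And is the diagonal structure assumed so far just a
requirement of the method? The answers are best seen when the matrices
$Q^{hk}$ are constant, $B^h=C=0$, and $b$ is a smooth field such that
$b(t,0)=0$ and
\begin{equation}\label{class}
Db\,\xi\cdot\xi\le-\tfrac12\jx^p|\xi|^2,\qquad |Db|\le K\jx^{p_1},
\qquad |D^2b|\le K\jx^{p_2}
\end{equation}
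for some $K$, where $\jx=(1+|x|^2)^{1/2}$ and $0<p<p_1<2p$. We say that $Q$
is \emph{diagonalizable} if one real change of basis makes all the matrices
$Q^{hk}$ diagonal. We prove the following (Corollary \ref{c:threshold}).
\begin{itemize}
\item \emph{If $p_2<3p/2$, then problem \eqref{CP} is well posed for every $Q$
and every such $b$.}
\item \emph{If $p_2>3p/2$, then it is well posed for every such $b$ if and
only if $Q$ is diagonalizable.}
\end{itemize}
Near a distant point $x$ the drift acts in a time $\jx^{-p}$, during which
the diffusion covers a distance $\jx^{-p/2}$. The condition
$|D^2b|\ll\jx^{3p/2}$ says that $b$ is almost affine at this scale.

The first statement is a special case of Theorem \ref{t:main}. That theorem
allows variable diffusion matrices with quadratic growth, unbounded coupling
of order zero and one, and drifts which grow faster than exponentials. It
also gives a weighted gradient estimate. In Section \ref{s:prop} we deduce an
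integral representation, the strong Feller property and a compactness
criterion. Thus the main linear properties established in \cite{AALT} have
counterparts for a general principal part.

The proof freezes the coefficients along the integral curves of $b$. For
scalar equations with drifts of at most linear growth, this idea is used in
\cite{KP,DM,MPZ}. Bounding the higher derivatives of $b$ in terms of its
dissipativity goes back to Lunardi \cite{Lun}, who needs it for Schauder
estimates. What replaces the maximum principle here is Lemma \ref{l:kernel}:
the kernel of a strongly parabolic system with an affine drift satisfies
anisotropic Gaussian bounds whose constants do not depend on the drift.

The second statement is proved in Section \ref{s:rigid}. For \emph{every}
constant $Q$ which is not diagonalizable, we construct a smooth, strictly
dissipative drift and a smooth datum, vanishing at infinity, for which
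\eqref{CP} has no bounded solution on any time interval. If $d\ge3$, the
drift can be taken independent of time. Kresin and Maz'ya \cite{KM}
characterized the systems which are \emph{contractive} in the sup-norm, for
the Euclidean norm of $\Rm$ and for other norms, and our argument with extreme
points is in the same spirit. Theorem \ref{t:ill} shows that, under the drifts
allowed by the scalar theory, mere \emph{solvability} already forces the
diagonal structure. The conclusion recalls Brenner's theorem \cite{Bre} on
hyperbolic systems in $L^p$, although the mechanism is different. We do not
decide the borderline case $p_2=3p/2$, nor the case of autonomous drifts in
dimension one and two.

\subsection*{Notation}
Functions with values in $\Rm$ are written in boldface. The symbols $D$, $D^2$
and $\nabla$ refer to the space variables, $x\cdot y$ is the Euclidean inner
product and $\|\cdot\|_\infty$ is the sup-norm. The open ball with center $x$
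and radius $R$ is $B_R(x)$, and $B_R=B_R(0)$. We set $E^{-T}=(E^{-1})^T$. The
letter $c$ stands for a positive constant whose value may change at each
occurrence. The local estimates (A1)--(A3) are stated in the Appendix.

\section{Existence, uniqueness and a weighted gradient estimate}
\label{s:exist}

We always assume that the coefficients in \eqref{op} belong to
$C^{\alpha/2,\alpha}_{\rm loc}([0,T]\times\Rd)$ for some $\alpha\in(0,1)$, and
that $DQ^{hk}$, $DC$, $Db$ and $D^2b$ exist and are continuous. In this section
and in the next one we also assume the following.

\begin{hyp}\label{H}
There exist functions $w,\Lambda\in C^1(\Rd)$ with $w,\Lambda\ge1$, a
continuous function $V\ge0$ on $[0,T]\times\Rd$, and constants $K\ge1$,
$\kappa\in[1,2)$, $\gamma\in(0,1-\kappa/2]$ such that, in $[0,T]\times\Rd$ and
for all $\xi\in\Rd$, $\eta\in\Rm$:
\begin{enumerate}[\rm(i)]
\item $Q(\xi)\eta\cdot\eta\ge K^{-1}w^2|\xi|^2|\eta|^2$, $\ |Q^{hk}|\le Kw^2$,
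$\ |\nabla w|\le K$ and $w|\nabla\Lambda|\le K\Lambda^{5/4}$;
\item $b\cdot x\le K\jx^2$,
$\ Db\,\xi\cdot\xi\le(K+w^{-1}b\cdot\nabla w)|\xi|^2$ and
$C\eta\cdot\eta\le(K-V)|\eta|^2$;
\item $b\cdot\nabla\Lambda\le K\Lambda$ and
$b\cdot\nabla\Lambda-V\Lambda\le K\Lambda-K^{-1}\Lambda^2$;
\item $|Db|+|C|+w^{-1}|b\cdot\nabla w|+\Lambda^{-1}|b\cdot\nabla\Lambda|
\le K\Lambda^\kappa$;
\item $w|D^2b|\le K\Lambda^{3/2-\gamma}$, $\ |B^h|\le Kw\Lambda^{1/2-\gamma}$,
$\ w|DC|\le K\Lambda^{1-\gamma}$ and
$|DQ^{hk}|\le Kw\Lambda^{1-\kappa/2-\gamma}$.
\end{enumerate}
\end{hyp}

\begin{rmk}
The function $w^2$ is the size of the diffusion, and the second inequality in
(ii) is the dissipativity of $b$ in the metric $|dx|/w$. Condition (iii) is of
Lyapunov type: it makes $\Lambda$ a rate at which the drift returns from
infinity, or at which the potential absorbs. Conditions (iv) and (v) bound the
other quantities in terms of this rate. The typical choice for
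$b\sim-\jx^px$ is $\Lambda=\jx^p$ and $\kappa=1$. The existence theorems of
\cite{AALT} need no bound on $D^2b$, and so they are not contained in the next
one. By Theorem \ref{t:ill}, no result for a general principal part can do
without such a restriction.
\end{rmk}

\begin{thm}\label{t:main}
For any $s\in[0,T)$ and $\f\in C_b(\Rd;\Rm)$, problem \eqref{CP} has a unique
bounded classical solution $\uu=:\G(\cdot,s)\f$. Moreover,
\begin{equation}\label{main}
\|\G(t,s)\f\|_\infty+\sqrt{t-s}\,\|wD\G(t,s)\f\|_\infty\le c\|\f\|_\infty,
\qquad s<t\le T,
\end{equation}
where $c$ depends only on $d,m,K,\kappa,\gamma$ and $T$.
\end{thm}

By uniqueness, $\G(t,s)$ is an evolution operator in $C_b(\Rd;\Rm)$.

\subsection{The system frozen along a characteristic}
In this subsection and in the next one, the constants depend only on
$d,m,K,\kappa,\gamma$, and on any further parameter shown as a subscript. Fix
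$(t,x)\in(0,T]\times\Rd$. For $0\le r\le\min\{1,t\}$ let
\[
\varphi_r'=b(t-r,\varphi_r),\qquad\varphi_0=x.
\]
The curve does not explode, since $b\cdot x\le K\jx^2$. We denote by $w_r$,
$\Lambda_r$, $V_r$, $Q_r$, $C_r$ and $M_r$ the values of $w$, $\Lambda$, $V$,
$Q$, $C$ and $Db$ at $(t-r,\varphi_r)$. Let $E_r'=M_rE_r$ with $E_0=I$, and set
\begin{gather*}
Z_r=\exp\Big(-\int_0^rV_\tau\,d\tau\Big),\qquad
\lambda_r=\max\Big\{\frac1r,\ \max_{r/2\le\tau\le r}\Lambda_\tau\Big\},\\
S_r=\int_0^rw_\tau^2E_\tau^{-1}E_\tau^{-T}d\tau,\qquad
\Sigma_r=E_rS_rE_r^T,\\
\varrho_r=(2K)^{-1}w_r\Lambda_r^{-1/4},\qquad
\mathcal T_r=B_{\varrho_r}(\varphi_r).
\end{gather*}

\begin{lem}\label{l:char}
The following properties hold for $r>0$.
\begin{enumerate}[\rm(i)]
\item $\Lambda_r\le c\Lambda(x)$, and $Z_r\lambda_r^a\le c_ar^{-a}$ for every
$a\ge0$.
\item $c^{-1}w_r^2\lambda_r^{-\kappa}I\le\Sigma_r\le c\,rw_r^2I$ and
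$|\Sigma_r^{-1/2}E_r|\le c\,w(x)^{-1}r^{-1/2}$.
\item In $\mathcal T_r$, the ratios $w/w_r$ and $\Lambda/\Lambda_r$ lie between
$c^{-1}$ and $c$. Moreover, $|\varrho_r'|\le c\lambda_r^\kappa\varrho_r$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first claim follows from $\Lambda_r'\le K\Lambda_r$. For
$\eps\in(0,1]$ put $h_r=e^{-Kr}\Lambda_rZ_r^\eps\le\Lambda_r$. A convex
combination of the two inequalities in Hypothesis \ref{H}(iii) gives
$h_r'\le-\eps K^{-1}\Lambda_rh_r\le-\eps K^{-1}h_r^2$. Hence
$h_r\le K/(\eps r)$. Since $Z_r\le1$ is nonincreasing, we get
$\lambda_rZ_r^\eps\le c_\eps/r$. It suffices to take $\eps=1/\max\{1,a\}$.

(ii) Let $E_{r,\tau}=E_rE_\tau^{-1}$, so that
$\Sigma_r=\int_0^rw_\tau^2E_{r,\tau}E_{r,\tau}^Td\tau$. By Hypothesis
\ref{H}(ii),
\[
|E_{r,\tau}|\le e^{K(r-\tau)}w_r/w_\tau,\qquad 0\le\tau\le r.
\]
This gives the upper bound for $\Sigma_r$. It also gives
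$S_r\ge\int_0^rw_\tau^2|E_\tau|^{-2}d\tau\,I\ge c^{-1}rw(x)^2I$, and the last
claim follows because $|\Sigma_r^{-1/2}E_r\xi|=|S_r^{-1/2}\xi|$. Finally, the
interval $[r-\frac12\lambda_r^{-\kappa},r]$ is contained in $[r/2,r]$. For
$\tau$ in this interval, Hypothesis \ref{H}(iv) yields
$|E_{r,\tau}^{-1}|\le c$ and $w_\tau\ge c^{-1}w_r$. The lower bound for
$\Sigma_r$ follows.

(iii) In $\mathcal T_r$ we have $|w-w_r|\le w_r/2$. Therefore
$|\nabla\Lambda^{-1/4}|\le K/(2w_r)$, and so
$|\Lambda^{-1/4}-\Lambda_r^{-1/4}|\le\Lambda_r^{-1/4}/4$. The bound for
$\varrho_r'$ comes from Hypothesis \ref{H}(iv).
\end{proof}

The frozen operator is
\[
L_r=\sum_{h,k=1}^dQ_r^{hk}D_{hk}+(M_ry)\cdot\nabla+C_r,\qquad y\in\Rd.
\]

\begin{lem}\label{l:kernel}
There is a matrix-valued kernel $\Gamma(r,y)$, smooth in $y$, with the
following properties. If $\zz\in C^{1,2}([0,\sigma]\times\Rd;\Rm)$ has compact
support, then
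\begin{align}\label{duh}
\zz(0,y_0)={}&\int_{\Rd}\Gamma(\sigma,y-E_\sigma y_0)\zz(\sigma,y)\,dy\notag\\
&-\int_0^\sigma\!\!\int_{\Rd}\Gamma(r,y-E_ry_0)(D_r+L_r)\zz(r,y)\,dy\,dr .
\end{align}
For $j=0,1,2$ and $a_1,\dots,a_j\in\Rd$,
\begin{equation}\label{gauss}
|D^j\Gamma(r,y)[a_1,\dots,a_j]|\le cZ_r\,g_r(y)\prod_{i=1}^j
|\Sigma_r^{-1/2}a_i|,
\end{equation}
where $g_r(y)=(\det\Sigma_r)^{-1/2}\exp(-c^{-1}|\Sigma_r^{-1/2}y|^2)$.
\end{lem}

\begin{proof}
For $\zeta\in\mathbb C^d$, let the matrix $P(r,\zeta)$ solve
\[
D_rP=P\,[C_r-Q_r(E_r^{-T}\zeta)],\qquad P(0,\zeta)=I.
\]
It is entire in $\zeta$. For $\xi,\theta\in\Rd$ and $\eta\in\mathbb C^m$,
Hypothesis \ref{H}(i) and Young's inequality give
\[
{\rm Re}\,\big(Q_r(\xi+i\theta)\eta\cdot\bar\eta\big)
\ge w_r^2\,(c^{-1}|\xi|^2-c|\theta|^2)\,|\eta|^2 .
\]
Differentiating the squared norm of each row of $P$, we obtain
$|P(r,\xi+i\theta)|\le cZ_r\exp(-c^{-1}S_r\xi\cdot\xi+cS_r\theta\cdot\theta)$.
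Define
\[
\Gamma(r,y)=(2\pi)^{-d}\int_{\Rd}e^{-i\xi\cdot y}P(r,E_r^T\xi)\,d\xi .
\]
In the variable $\zeta'=\Sigma_r^{1/2}\xi$, the entire function
$P(r,E_r^T\xi)$ is bounded by
$cZ_r\exp(-c^{-1}|{\rm Re}\,\zeta'|^2+c|{\rm Im}\,\zeta'|^2)$. We shift the
domain of integration to ${\rm Im}\,\zeta'=-\eps\Sigma_r^{-1/2}y$, with $\eps$
small and fixed, and \eqref{gauss} follows.

Write $\zz(r,E_ry')=\int e^{i\zeta\cdot y'}\hat\zz(r,\zeta)\,d\zeta$. In this
representation $(D_r+L_r)\zz$ corresponds to
$D_r\hat\zz+[C_r-Q_r(E_r^{-T}\zeta)]\hat\zz$, and the product of $P$ with this
function is $D_r(P\hat\zz)$. Integrating in $r$ and inverting the Fourier
transform, we get \eqref{duh}.
\end{proof}

By Lemma \ref{l:char}(ii),
\begin{equation}\label{mom}
\int_{\Rd}|y|^ng_r(y)\,dy\le c_n(w_r\sqrt r)^n,\qquad n\ge0.
\end{equation}

\subsection{The basic inequality}

\begin{prop}\label{p:basic}
Let $\uu$ be a classical solution of $D_t\uu=\A\uu$ in $(s,T]\times\Rd$. Let
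$t\in(s,T]$, $x\in\Rd$ and $0<\sigma<\min\{1,t-s\}$, and put
\[
n(r)=\sup_{\mathcal T_r}\big(|\uu(t-r,\cdot)|+w|D\uu(t-r,\cdot)|\big).
\]
Then, for $j=0,1$,
\begin{equation}\label{basic}
w(x)^j|D^j\uu(t,x)|\le c\,\sigma^{-j/2}Z_\sigma
\sup_{\mathcal T_\sigma}|\uu(t-\sigma,\cdot)|
+c\int_0^\sigma r^{\gamma-\frac{1+j}{2}}\,n(r)\,dr .
\end{equation}
\end{prop}

\begin{proof}
The function $\vv(r,y)=\uu(t-r,\varphi_r+y)$ solves
\begin{equation}\label{moving}
D_r\vv+\sum Q^{hk}D_{hk}\vv+(M_ry+\beta)\cdot\nabla\vv
+\sum B^hD_h\vv+C\vv=0 .
\end{equation}
Here the coefficients are computed at $(t-r,\varphi_r+y)$, and
$\beta=b(t-r,\varphi_r+y)-b(t-r,\varphi_r)-M_ry$. Fix
$\chi\in C_c^\infty(B_1)$ with $\chi=1$ in $B_{1/2}$, and set
$\chi_r(y)=\chi(y/\varrho_r)$ and $\zz=\chi_r\vv$. Then
\begin{gather*}
(D_r+L_r)\zz={\bf R}-\chi_r\Big[\sum(Q^{hk}-Q^{hk}_r)D_{hk}\vv
+\beta\cdot\nabla\vv+\sum B^hD_h\vv+(C-C_r)\vv\Big],\\
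{\bf R}=(D_r\chi_r+M_ry\cdot\nabla\chi_r)\vv
+\sum Q_r^{hk}(D_{hk}\chi_r\,\vv+2D_h\chi_r\,D_k\vv).
\end{gather*}
For $j=0$ we use \eqref{duh} at $y_0=0$. For $j=1$ we differentiate it at
$y_0=0$ along a unit vector $e$ and multiply by $w(x)$. This is allowed since
$(D_r+L_r)\zz$ is bounded and the differentiated kernel has $L^1$-norm of order
$r^{-1/2}$. The kernels so obtained are $\Gamma_0=\Gamma$ and
$\Gamma_1=-w(x)D\Gamma[E_re]$. By Lemmas \ref{l:char}(ii) and \ref{l:kernel},
\[
|\Gamma_j|\le cZ_rr^{-j/2}g_r,\qquad
|D\Gamma_j|\le cZ_rr^{-j/2}w_r^{-1}\lambda_r^{\kappa/2}g_r .
\]
The first integral in \eqref{duh} thus gives the first term in \eqref{basic}.

Now fix $r$ and consider $\int\Gamma_j(D_r+L_r)\zz\,dy$. In the term containing
$D_{hk}\vv$ we integrate by parts once. On the support of $\chi_r$ we have
$|\vv|\le n(r)$ and $|D\vv|\le cn(r)/w_r$. There, by Lemma \ref{l:char}(iii),
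Hypothesis \ref{H}(v) holds with $w$ and $\Lambda$ replaced by $w_r$ and
$\lambda_r$, up to a constant. In particular,
\[
|\beta|\le cw_r^{-1}\lambda_r^{\frac32-\gamma}|y|^2,\quad
|C-C_r|\le cw_r^{-1}\lambda_r^{1-\gamma}|y|,\quad
|Q^{hk}-Q_r^{hk}|\le cw_r\lambda_r^{1-\frac\kappa2-\gamma}|y| .
\]
By \eqref{mom}, each term is bounded by $cZ_rr^{-j/2}n(r)$ times one of the
following factors.
\begin{itemize}
\item The term with $\beta$ has the factor $r\lambda_r^{3/2-\gamma}$.
\item The terms with $B^h$ and with $DQ^{hk}$ have the factor
$\lambda_r^{1/2-\gamma}$, since $\kappa\ge1$.
\item The terms with $C-C_r$ and with $D\Gamma_j\,(Q^{hk}-Q_r^{hk})$ have the
factor $r^{1/2}\lambda_r^{1-\gamma}$.
\item The terms with a derivative of $\chi_r$ have the factor $r^4\lambda_r^4$.
Indeed, apart from $\Gamma_j$ they are bounded by $c\lambda_r^2n(r)$, they
vanish for $|y|<\varrho_r/2$, and
$\int_{|y|\ge\varrho_r/2}g_r\,dy\le c(w_r\sqrt r/\varrho_r)^8\le
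cr^4\lambda_r^2$.
\end{itemize}
All the exponents of $\lambda_r$ are nonnegative. By Lemma \ref{l:char}(i), the
product of $Z_r$ with any of these factors is at most $cr^{\gamma-1/2}$. This
proves \eqref{basic}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
In Steps 1 and 2, $\uu$ is any bounded classical solution of \eqref{CP}. We fix
$0<t_0\le\min\{1,T-s\}$ and denote by $U$ the supremum of $|\uu|$ in
$[s,s+t_0]\times\Rd$.

\emph{Step 1.} We first prove the rough bound
\begin{equation}\label{rough}
\sqrt{t-s}\,w(x)|D\uu(t,x)|\le c\Lambda(x)U,\qquad s<t\le s+t_0,\ x\in\Rd.
\end{equation}
Let $\tau=\delta\min\{t-s,\Lambda(x)^{-2}\}$, with $\delta\in(0,1)$ small. For
$r\le\tau$ we have $\Lambda_r\le c\Lambda(x)$. Hence $w_r$ is comparable with
$w(x)$, by Hypothesis \ref{H}(iv), and $\sqrt\tau\,w(x)\le\varrho_r$ if
$\delta$ is small enough. We rescale \eqref{moving} by $r=\tau r'$ and
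$y=\sqrt\tau\,w(x)y'$. By Hypotheses \ref{H}(i), (iv), (v), we obtain a backward
system in $[0,1]\times B_1$ which is uniformly strongly parabolic, has bounded
coefficients, and whose leading coefficients are Lipschitz continuous in $y'$.
All these bounds are independent of $(t,x)$. Estimate (A2) gives
$\sqrt\tau\,w(x)|D\uu(t,x)|\le cU$, whence \eqref{rough}.

\emph{Step 2.} Here we prove \eqref{main} and uniqueness. For $\eps\ge0$ set
\[
N_\eps=\sup\Big\{\frac{\sqrt{t-s}\,w(x)|D\uu(t,x)|}{1+\eps\Lambda(x)}:\
s<t\le s+t_0,\ x\in\Rd\Big\}.
\]
By \eqref{rough}, $N_\eps$ is finite when $\eps>0$. Since
$\Lambda\le c\Lambda(x)$ in $\mathcal T_r$,
\[
n(r)\le U+c(1+\eps\Lambda(x))N_\eps(t-s-r)^{-1/2}.
\]
Letting $\sigma\to t-s$ in \eqref{basic} with $j=1$, we get
$N_\eps\le c\|\f\|_\infty+ct_0^\gamma(U+N_\eps)$, with $c$ independent of
$\eps$. If $t_0$ is small, we can absorb $N_\eps$ and let $\eps\to0$, which
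gives $N_0\le c\|\f\|_\infty+ct_0^\gamma U$. In the same way, \eqref{basic} with
$j=0$ gives $U\le c\|\f\|_\infty+ct_0^\gamma(U+N_0)$. Hence
$U+N_0\le c\|\f\|_\infty$ as soon as $t_0$ is below a threshold which depends
only on $d,m,K,\kappa,\gamma$. Restarting from later times we obtain
\eqref{main} for $\uu$, and uniqueness follows by linearity.

\emph{Step 3.} Here we prove existence. Let $\theta_n(x)=\theta(x/n)$, where
$\theta\in C^\infty_c(B_2)$, $0\le\theta\le1$ and $\theta=1$ in $B_1$. Let
$\A_n$ be obtained from $\A$ by replacing $Q^{hk}$ with
$\theta_nQ^{hk}+(1-\theta_n)w^2\delta_{hk}I$ and $B^h$ with $\theta_nB^h$. Since
$w$ grows at most linearly, $w|\nabla\theta_n|$ is bounded uniformly in $n$.
Therefore the operators $\A_n$ satisfy Hypotheses \ref{H} with constants
independent of $n$.

Fix $n$. For large $l$, the operator $\theta_l\A_n+(1-\theta_l)\Delta$ has
bounded H\"older continuous coefficients, so that its Cauchy problem has a
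bounded classical solution $\uu_{n,l}$ by (A1). Outside $B_{2n}$ this system is
coupled only through the potential $\theta_lC$. Hence
$e^{-2K(t-s)}|\uu_{n,l}|^2$ is a subsolution there of a scalar equation with
bounded coefficients. Let $U(t)$ be the supremum of $|\uu_{n,l}|$ in
$[s,t]\times\Rd$. The scalar maximum principle and (A3) yield
\[
U(t)\le e^{K(t-s)}\max\Big\{\|\f\|_\infty,\sup_{[s,t]\times B_{2n}}
|\uu_{n,l}|\Big\}\le c_n\|\f\|_\infty+c_n\sqrt{t-s}\,U(t),
\]
where $c_n$ is independent of $l$ and $s$. Iterating on short intervals, we see
that $\uu_{n,l}$ is bounded in $[s,T]\times\Rd$ uniformly in $l$.

By (A1), a subsequence converges as $l\to\infty$ to a bounded solution $\uu_n$
of $D_t\uu_n=\A_n\uu_n$. By (A3), $\uu_n$ is continuous at $t=s$, where it
equals $\f$. Step 2 now shows that the functions $\uu_n$ are bounded uniformly
in $n$. A second application of (A1) and (A3) provides a limit which solves
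\eqref{CP}. \qed

\section{Properties of the evolution operator}\label{s:prop}

\begin{thm}\label{t:kernel}
For $0\le s<t\le T$ and $x\in\Rd$ there is a matrix-valued function
$\mathcal K(t,s,x,\cdot)\in L^1(\Rd)$ such that
\[
(\G(t,s)\f)(x)=\int_{\Rd}\mathcal K(t,s,x,y)\f(y)\,dy,\qquad
\f\in C_b(\Rd;\Rm).
\]
If $\f$ is only bounded and Borel measurable, this formula defines a solution of
$D_t\uu=\A\uu$ in $C^{1,2}((s,T]\times\Rd;\Rm)$ which satisfies \eqref{main}. In
particular, $\G(t,s)$ is strong Feller.
\end{thm}

\begin{proof}
We claim that $\G(t,s)\f_n\to0$ pointwise whenever $(\f_n)$ is bounded in
$C_b(\Rd;\Rm)$ and tends to zero almost everywhere. By \eqref{main} and (A1),
every subsequence of $(\G(\cdot,s)\f_n)$ has a further subsequence which
converges to a bounded solution $\uu$ in $(s,T]\times\Rd$. The operator $\G_0$
in (A3) has an integrable kernel, so that $\G_0(t,s)(\vartheta\f_n)\to0$. Hence
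$|\uu(t,x)|\le c\sqrt{t-s}$, locally uniformly in $x$. Thus $\uu$ solves
\eqref{CP} with null datum, and $\uu=0$. The claim follows.

By the Riesz theorem, $\f\mapsto(\G(t,s)\f)(x)$ is given on $C_c(\Rd;\Rm)$ by a
matrix of finite measures. The claim, applied to $(1-\theta_n)\f$, extends this
representation to $C_b(\Rd;\Rm)$. Applied to continuous functions which decrease
to the characteristic function of a compact null set, it shows that the measures
vanish on such sets. They are therefore absolutely continuous. Finally, a
bounded Borel function is the almost everywhere limit of continuous functions
with the same bound. The last assertions follow from dominated convergence, (A1)
and \eqref{main}.
\end{proof}

For single equations, compactness is known to follow from superlinear Lyapunov
conditions \cite{MPW}. The next result is the analogue for systems.

\begin{thm}\label{t:compact}
If $\Lambda(x)\to+\infty$ as $|x|\to+\infty$, then $\G(t,s)$ is compact in
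$C_b(\Rd;\Rm)$ for all $0\le s<t\le T$.
\end{thm}

\begin{proof}
Let $\uu=\G(\cdot,s)\f$ and $0<\sigma<\frac12\min\{1,t-s\}$. We use
\eqref{basic} with $j=0$. By \eqref{main}, the integral is at most
$c\sqrt\sigma\|\f\|_\infty$, where $c$ may depend on $t-s$. If
$\Lambda_\sigma>\sigma^{-2}$, then $Z_\sigma\le c\sigma$ by Lemma
\ref{l:char}(i). Otherwise $\mathcal T_\sigma$ lies in the compact set
$H_\sigma=\{\Lambda\le c\sigma^{-2}\}$. In both cases,
\[
\|\G(t,s)\f\|_\infty\le c\sup_{H_\sigma}|\G(t-\sigma,s)\f|
+c\sqrt\sigma\,\|\f\|_\infty .
\]
If $(\f_n)$ is bounded, then by (A1) a subsequence of $(\G(\cdot,s)\f_n)$
converges locally uniformly in $(s,T]\times\Rd$. The previous inequality,
applied to differences and with $\sigma$ arbitrarily small, shows that along
this subsequence $(\G(t,s)\f_n)$ is a Cauchy sequence.
\end{proof}

\section{Rigidity of the principal part}\label{s:rigid}

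In this section the matrices $Q^{hk}$ are constant and satisfy the
Legendre--Hadamard condition. We write $Q(D)=\sum Q^{hk}D_{hk}$ and consider the
problem
\begin{equation}\label{CP0}
D_t\uu=Q(D)\uu+b(t,x)\cdot\nabla\uu,\qquad\uu(0,\cdot)=\f .
\end{equation}

\begin{thm}\label{t:ill}
Assume that $Q$ is not diagonalizable. Let $p>0$, and let
$\omega:[0,+\infty)\to[1,+\infty)$ be any function which tends to $+\infty$ at
infinity. Then there exist $b\in C^\infty([0,+\infty)\times\Rd;\Rd)$ and $K>0$
with $b(t,0)=0$ and
\begin{equation}\label{badb}
Db\,\xi\cdot\xi\le-\tfrac12\jx^p|\xi|^2,\quad
|Db|\le K\omega(|x|)\jx^p,\quad |D^2b|\le K\omega(|x|)\jx^{3p/2},
\end{equation}
and a smooth function $\f$ vanishing at infinity, such that problem \eqref{CP0}
has no bounded classical solution in $[0,T]\times\Rd$, for any $T>0$. If
$d\ge3$, the drift $b$ can be chosen independent of $t$.
\end{thm}

\begin{coro}\label{c:rigid}
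The following properties are equivalent:
\begin{enumerate}[\rm(i)]
\item $Q$ is diagonalizable;
\item problem \eqref{CP0} has a unique bounded classical solution for every
$\f\in C_b(\Rd;\Rm)$ and every smooth $b$ such that $b\cdot x\le K\jx^2$ for
some $K$;
\item problem \eqref{CP0} has a bounded classical solution for every
$\f\in C_b(\Rd;\Rm)$ and every smooth $b$ such that $Db\,\xi\cdot\xi\le0$ for
all $\xi\in\Rd$.
\end{enumerate}
\end{coro}

\begin{proof}
If (i) holds, the system splits into $m$ scalar uniformly parabolic equations
with the Lyapunov function $\jx^2$, and (ii) follows from \cite{KLL}. Property
(ii) implies (iii), and (iii) implies (i) by Theorem \ref{t:ill}.
\end{proof}

\begin{coro}\label{c:threshold}
Let $0<p<p_1<2p$. If $p_2<3p/2$, then the conclusions of Theorems \ref{t:main},
\ref{t:kernel} and \ref{t:compact} hold for problem \eqref{CP0}, with $w=1$, for
every $Q$ and every smooth $b$ satisfying $b(t,0)=0$ and \eqref{class}. If
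$p_2>3p/2$, then \eqref{CP0} has a bounded classical solution for all such $b$
and all $\f\in C_b(\Rd;\Rm)$ if and only if $Q$ is diagonalizable.
\end{coro}

\begin{proof}
Integrating \eqref{class} along rays, we get $b\cdot x\le c-c^{-1}\jx^{p+2}$ and
$|b|\le c\jx^{p_1+1}$. If $p_2<3p/2$, Hypotheses \ref{H} then hold with $w=1$,
$V=0$, $\Lambda=\jx^p$, $\kappa=p_1/p$ and $\gamma$ small. If $p_2>3p/2$, we use
Corollary \ref{c:rigid}, and Theorem \ref{t:ill} with
$\omega(\rho)=(1+\rho)^\eps$ and $\eps$ small.
\end{proof}

From now on $Q$ is not diagonalizable. Then there are unit vectors $\xi_1,\xi_2$,
possibly equal, such that $Q(\xi_1)$ and $Q(\xi_2)$ have no common basis of real
eigenvectors. Indeed, otherwise the matrices $Q(\xi)$ would be diagonalizable
and would commute, so that they would have a common basis of eigenvectors, and
each $Q^{hk}$ is a linear combination of them. We take $\xi_2=\xi_1$ if the two
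vectors are parallel, and we denote their linear span by $\Pi$.

The idea of the proof is the following. The diffusion spreads a point mass into
a vector measure of larger total variation. A dissipative drift can gather the
pieces of this measure into separate points, and then the process is repeated at
a smaller scale.

\subsection{Diffusing and squeezing in one variable}
For $i=1,2$, let $S_i(t)$ be the semigroup of the system
$D_t\F=Q(\xi_i)D_{zz}\F$ in $C_b(\R;\Rm)$. It acts by convolution with
$t^{-1/2}k_i(z/\sqrt t)$, where $k_i$ is the even, real, matrix-valued Schwartz
function with Fourier transform $\eta\mapsto e^{-\eta^2Q(\xi_i)}$. In particular
$\int k_i\,dz=I$. We call \emph{squeeze} the time-one map $h$ of a smooth
nonincreasing vector field $g$ on $\R$ such that $g'$ has compact support. Let
$\mathcal G$ be the set of all finite products of the operators $S_1(t)$,
$S_2(t)$ $(t\ge0)$ and $\F\mapsto\F\circ h$, where $h$ is a squeeze.

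\begin{lem}\label{l:unb}
The set $\mathcal G$ is unbounded in $\mathcal L(C_b(\R;\Rm))$.
\end{lem}

\begin{proof}
Suppose that all the operators in $\mathcal G$ have norm at most $L$.

\emph{Step 1.} For a finite measure $\mu$ on $\R$, whose values are row vectors,
set
\[
\|\mu\|_*=\sup\Big\{\int_\R d\mu\;G\F:\ G\in\mathcal G,\
\|\F\|_\infty\le1\Big\}.
\]
This is a norm which lies between the total variation of $\mu$ and $L$ times the
total variation. It is lower semicontinuous for the weak convergence of measures.
It does not increase if $\mu$ is convolved on the right with the kernel of
$S_i(t)$, or pushed forward by a squeeze.

Consider the map which sends an interval $[z_0-l,z_0+l]$ to $z_0$ and translates
the two remaining half-lines by $l$ towards $z_0$. It is a uniform limit of
squeezes, as we see by smoothing the field $-l\,{\rm sign}(z-z_0)$. Therefore it
does not increase $\|\cdot\|_*$. By composition, given finitely many disjoint
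compact intervals, there is a continuous map which sends them to distinct points
and does not increase $\|\cdot\|_*$.

\emph{Step 2.} If $n$ is a norm on the row vectors of $\Rm$, so is
\[
(\mathcal N_in)(a)=\int_\R n(ak_i(z))\,dz .
\]
Moreover $\mathcal N_in\ge n$, since $\int k_i\,dz=I$. Let $n_0$ be the Euclidean
norm and $n_{j+1}=\mathcal N_in_j$, where $i$ takes the values $1$ and $2$
alternately. We claim that
\begin{equation}\label{atoms}
\Big\|\sum_\nu a_\nu\delta_{z_\nu}\Big\|_*\ge\sum_\nu n_j(a_\nu)
\end{equation}
for every $j$ and every finite sum with distinct points $z_\nu$.

This is clear for $j=0$. Assume it for some $j$, and fix
$\mu=\sum a_\nu\delta_{z_\nu}$ and $\delta>0$. Since $k_i$ is continuous and
integrable, there are finitely many disjoint compact intervals $I_l$ such that,
with $K_l=\int_{I_l}k_i\,dz$,
\[
\int_{\R\setminus\bigcup I_l}|k_i|\,dz\le\delta,\qquad
\sum_{\nu,l}n_j(a_\nu K_l)\ge\sum_\nu n_{j+1}(a_\nu)-\delta .
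\]
Choose $\eps$ so small that the intervals $z_\nu+\eps I_l$ are pairwise disjoint.
We convolve $\mu$ with the kernel of $S_i(\eps^2)$, and then we send these
intervals to distinct points $z_{\nu,l}$ as in Step 1. The result differs from
$\sum_{\nu,l}a_\nu K_l\delta_{z_{\nu,l}}$ by a measure of total variation at most
$\delta\sum|a_\nu|$. By the inductive assumption,
\[
\|\mu\|_*\ge\sum_\nu n_{j+1}(a_\nu)-\delta-L\delta\sum_\nu|a_\nu| .
\]
Letting $\delta\to0$, we get \eqref{atoms} for $j+1$.

\emph{Step 3.} By \eqref{atoms}, $n_j(a)\le L|a|$. Hence the sequence $(n_j)$
increases to a norm $n$, and $\mathcal N_1n=\mathcal N_2n=n$ by monotone
convergence. Let $a$ be an extreme point of the unit ball of $n$. Then
$n(ak_i(z))\,dz$ is a probability measure, and $a=\int ak_i(z)\,dz$ is the mean,
with respect to it, of the unit vectors $ak_i(z)/n(ak_i(z))$. By extremality,
$ak_i(z)$ is a multiple of $a$ for almost every $z$. Taking the Fourier
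transform, we find that $ae^{-tQ(\xi_i)}$ is a real multiple of $a$ for all
$t\ge0$. Thus $a$ is a left eigenvector of both $Q(\xi_1)$ and $Q(\xi_2)$. The
extreme points span $\Rm$, and this contradicts the choice of $\xi_1$ and
$\xi_2$.
\end{proof}

\begin{lem}\label{l:drift}
For any $L>0$ there exist $\tau>0$, $\psi\in C^\infty(\R\times\Rd;\Rd)$ and
$\vv_0\in C^\infty(\Rd;\Rm)$, with $\|\vv_0\|_\infty\le1$, such that:
\begin{enumerate}[\rm(i)]
\item $\psi(t,\cdot)=0$ for $t\notin(0,\tau)$; $\psi$ takes values in $\Pi$ and
depends on $y$ only through its orthogonal projection on $\Pi$; $D\psi$ and
$D^2\psi$ are bounded; and $D\psi\,\xi\cdot\xi\le0$ for all $\xi\in\Rd$;
\item the problem $D_t\vv=Q(D)\vv+\psi\cdot\nabla\vv$, $\vv(0,\cdot)=\vv_0$, has
a unique bounded classical solution, and $\|\vv(\tau,\cdot)\|_\infty>L$.
\end{enumerate}
\end{lem}

\begin{proof}
The operators in $\mathcal G$ are represented by finite measures. By Lemma
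\ref{l:unb}, there are $G\in\mathcal G$ and $\F_0\in C_c^\infty(\R;\Rm)$ such
that $\|\F_0\|_\infty\le1$ and $\|G\F_0\|_\infty>L$. We set
$\vv_0(y)=\F_0(\xi_1\cdot y)$ and construct $\psi$ on consecutive time intervals,
following the factors of $G$ from right to left. The solution will be a plane
wave $\vv(t,y)=\F(t,\xi(t)\cdot y)$, with $|\xi(t)|=1$. Below, $\theta\ge0$ is a
smooth function with integral one, compactly supported in an interval of length
$\delta$. We use three kinds of intervals.

(a) To turn $\xi$ from $\xi_1$ to $\xi_2$, or back, we take
$\psi=\theta(t)\Omega y$ for a time $\delta$, where $\Omega$ is a suitable
skew-symmetric matrix acting in $\Pi$. Then $\xi'=\theta\Omega^T\xi$ and
$D_t\F=Q(\xi(t))D_{zz}\F$.

(b) To apply $S_i(t)$, we take $\psi=0$ for a time $t$, having turned $\xi$ to
$\xi_i$ if necessary.

(c) To apply the squeeze $h$ generated by $g$, we take
$\psi=\theta(t)g(\xi\cdot y)\xi$ for a time $\delta$, with $\xi$ constant. Then
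$D_t\F=Q(\xi)D_{zz}\F+\theta gD_z\F$. Let $h_t$ be the flow of $g$ at the time
given by the integral of $\theta$ up to $t$, and write
$\F(t,z)=\tilde\F(t,h_t(z))$. We find
$D_t\tilde\F=a_2Q(\xi)D_{zz}\tilde\F+a_1Q(\xi)D_z\tilde\F$. The scalar functions
$a_1$, $a_2$, $1/a_2>0$ are bounded, with all their derivatives in $z$, uniformly
in $\delta$.

By the energy estimates for these one-dimensional systems, the profile belongs to
every Sobolev space $H^k(\R;\Rm)$, with bounds independent of $\delta$. The
equations then show that $\F$ in (a) and $\tilde\F$ in (c) change by $O(\delta)$
in every $H^k$. Hence the final profile converges uniformly to $G\F_0$ as
$\delta\to0$, and it suffices to fix $\delta$ small. Property (i) holds by
construction. Uniqueness follows from Theorem \ref{t:main} with $w=\Lambda=1$ and
$V=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:ill}}
We perturb the field $b_0(x)=-\jx^px$, which satisfies
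$Db_0\,\xi\cdot\xi\le-\jx^p|\xi|^2$, in a sequence of disjoint shells
$A_R=\{R/2\le|x|\le3R\}$. It is enough to prove the following.

\smallskip
\emph{Claim. For any $j\in\mathbb N$ there are an arbitrarily large $R$, a smooth
field $\Phi$ and a smooth function $\f_j$, both supported in $A_R$ with respect
to $x$, with these properties. The field $b_0+\Phi$ satisfies \eqref{badb} with
$K$ independent of $j$, and $\|\f_j\|_\infty\le1/j$. No classical solution in
$[0,1/j]\times A_R$ with drift $b_0+\Phi$ and datum $\f_j$ is bounded by $j$. If
$d\ge3$, then $\Phi$ can be taken independent of $t$.}
\smallskip

Indeed, we can then choose disjoint shells tending to infinity, add all the
fields $\Phi$ to $b_0$, and take $\f=\sum_j\f_j$. A bounded solution in
$[0,T]\times\Rd$ would contradict the Claim for large $j$.

\emph{Step 1.} Let $\tau$, $\psi$, $\vv_0$ and $\vv$ be given by Lemma
\ref{l:drift} with $L=j^2$. Since $|\psi|\le c(1+|y|)$, for small $\eps>0$ we can
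choose a logarithmic cut-off function $\chi_\eps\in C_c^\infty(\Rd)$ such that
$0\le\chi_\eps\le1$, $\chi_\eps=1$ in $B_{1/\eps}$ and
$|\nabla\chi_\eps||\psi|\le2^{-p-2}\eps^2$. Then $\psi_\eps=\chi_\eps\psi$ has
compact support and
\begin{equation}\label{cut}
D\psi_\eps\,\xi\cdot\xi\le2^{-p-2}\eps^2|\xi|^2 .
\end{equation}
Let $R=R(\eps)$ be large, and set $\ell=\eps R^{-p/2}$. Fix a unit vector $e$,
and let $X(t)=a(t)e$ solve $X'=-b_0(X)$ with $a(0)=R$. If $\eps$ is small, then
$R\le a(t)\le2R$ for $0\le t\le\tau\ell^2$, and $\tau\ell^2\le1/j$. Define
\[
\Phi(t,x)=\frac1\ell\,\psi_\eps\Big(\frac t{\ell^2},\frac{x-X(t)}\ell\Big),
\qquad
\f_j(x)=\frac1j\,(\chi_\eps\vv_0)\Big(\frac{x-Re}\ell\Big),
\]
with $\Phi=0$ for $t\ge\tau\ell^2$. If $R$ is large, these functions are
supported in $A_R$. There,
\begin{equation}\label{Phi}
D\Phi\,\xi\cdot\xi\le\tfrac14\jx^p|\xi|^2,\qquad |D\Phi|\le c_\eps R^p,\qquad
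|D^2\Phi|\le c_\eps R^{3p/2},
\end{equation}
where the first inequality comes from \eqref{cut} and $c_\eps$ does not depend on
$R$. Taking $R$ so large that $\omega\ge c_\eps$ in $[R/2,+\infty)$, we obtain
\eqref{badb} for $b_0+\Phi$, with $K$ depending only on $d$ and $p$.

\emph{Step 2.} Suppose that, along a sequence $\eps\to0$, there are solutions
$\uu_\eps$ in $[0,1/j]\times A_R$ which are bounded by $j$. For $0\le t\le\tau$
and $|y|<1/\eps$ set
\[
\vv_\eps(t,y)=j\,\uu_\eps(\ell^2t,X(\ell^2t)+\ell y).
\]
Then $|\vv_\eps|\le j^2$, $\vv_\eps(0,\cdot)=\vv_0$ and
$D_t\vv_\eps=Q(D)\vv_\eps+b_\eps\cdot\nabla\vv_\eps$, where
\[
b_\eps(t,y)=\psi(t,y)+\ell\,\big[b_0(X(\ell^2t)+\ell y)-b_0(X(\ell^2t))\big].
\]
The last term is at most $c\ell^2R^p|y|=c\eps^2|y|$. Hence $b_\eps\to\psi$
locally uniformly. By (A2), a subsequence of $(\vv_\eps)$ converges locally
uniformly in $(0,\tau]\times\Rd$ to a solution of the system with drift $\psi$,
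which is smooth since $\psi$ is. By (A3), the limit is continuous at $t=0$, where
it equals $\vv_0$. By uniqueness it coincides with $\vv$. This is absurd, because
the limit is bounded by $j^2$ whereas $\|\vv(\tau,\cdot)\|_\infty>j^2$. So the
Claim holds for small $\eps$, with a time-dependent field.

\emph{Step 3.} Let $d\ge3$. We choose $e$ orthogonal to $\Pi$ and use the
coordinate $x\cdot e$ as a clock. Let $x'$ be the projection of $x$ on $e^\perp$,
and let
\[
\mathfrak t(\rho)=\int_R^\rho\frac{d\rho'}{\langle\rho'\rangle^p\rho'},\qquad
\frac R2\le\rho\le3R,
\]
so that $\mathfrak t(a(t))=t$. We replace $\Phi$ with
\[
\Phi(x)=\frac1\ell\,\psi_\eps\Big(\frac{\mathfrak t(x\cdot e)}{\ell^2},
\frac{x'}\ell\Big),
\]
extended by zero when $x\cdot e\notin[R/2,3R]$. For large $R$ it is again
supported in $A_R$. We have $|\mathfrak t'|\le cR^{-p-1}$ and
$|\mathfrak t''|\le cR^{-p-2}$. Thus a derivative along $e$ is smaller than a
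derivative in $x'$ by a factor of order
$(\ell R^{p+1})^{-1}=\eps^{-1}R^{-1-p/2}$. Since $\Phi$ takes values in
$e^\perp$, for large $R$ the estimates \eqref{Phi} still hold, with $\frac12$ in
place of $\frac14$, and this suffices for \eqref{badb}.

In Step 2, the term $\psi(t,y)$ in $b_\eps$ is now replaced by $\psi(\tilde t,y)$,
where
\[
\tilde t=\ell^{-2}\,\mathfrak t\big(a(\ell^2t)+\ell\,y\cdot e\big),\qquad
|\tilde t-t|\le c\eps^{-1}R^{-1-p/2}|y| .
\]
If $R(\eps)$ is large enough, $b_\eps$ still converges to $\psi$ locally
uniformly, and the rest of the argument is unchanged. \qed

\section{Examples}

\begin{example}
Let $0\le k\le1$ and $p>0$. Take $Q^{hl}=\jx^{2k}Q_0^{hl}(t,x)$, where $Q_0$ is
bounded, uniformly strongly parabolic and $|DQ_0|\le K\jx^{-k}$. Take
$b=-\beta(t)\jx^px$ with $\beta$ positive and H\"older continuous, and
$C=-\jx^aC_0$ with $0\le a<p$ and $C_0\eta\cdot\eta\ge0$. Let $B^h$ be any
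matrices with $|B^h|\le K\jx^{k+q}$ for some $q<p/2$. Hypotheses \ref{H} hold
with $w=\jx^k$, $\Lambda=\jx^p$, $V=0$ and $\kappa=1$. Thus $\G(t,s)$ is compact
and strong Feller, and
\[
\|\jx^kD\G(t,s)\f\|_\infty\le c(t-s)^{-1/2}\|\f\|_\infty .
\]
We may take $C_0=0$. So the drift alone compensates for an unbounded first-order
coupling, whereas in \cite{AALT} the growth of $w^{-1}B^h$ must in general be
balanced by the potential.
\end{example}

\begin{example}
Let $Q$ be bounded and uniformly strongly parabolic, with $DQ$ bounded, and take
$w=1$ and $\kappa=1$.
\begin{enumerate}[\rm(i)]
\item The drift $b=-e^{|x|^2}x$, with $B^h=C=0$, is admissible with
$\Lambda=\jx^2e^{|x|^2}$ and $V=0$.
\item Let $Db$ and $D^2b$ be bounded, let $C=-\jx^aC_0$ with $a>0$ and
$C_0\eta\cdot\eta\ge|\eta|^2$, and let $|B^h|\le K\jx^q$ with $q<a/2$. Then we
can take $\Lambda=V=\jx^a$.
\end{enumerate}
In both cases $\G(t,s)$ is compact.
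\end{example}

\begin{example}
The following operators are strongly parabolic and not diagonalizable:
\begin{itemize}
\item the Lam\'e operator $\Delta\uu+\nu\nabla{\rm div}\,\uu$, with $m=d\ge2$,
$\nu>-1$ and $\nu\ne0$;
\item the operator $(1+i\nu)\Delta$, with real $\nu\ne0$, seen as a system of two
real equations;
\item the triangular operator $(\Delta u_1+\nu\Delta u_2,\ \Delta u_2)$, with
$0<|\nu|<2$.
\end{itemize}
For each of them, however small $\nu$ is, problem \eqref{CP0} is well posed when
$b=-\jx^px$, but it is not solvable in $C_b(\Rd;\Rm)$ for a suitable smooth drift
which is just as dissipative, up to the factor $\frac12$. For $\nu=0$ it is well
posed for both drifts.
\end{example}

\appendix
\section{Local estimates for parabolic systems}

We recall the results on systems with bounded coefficients which have been used
above. The principal part always satisfies the Legendre--Hadamard condition
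uniformly. In particular, it is parabolic in the sense of Petrovskii.

\smallskip
(A1) If the coefficients are bounded and H\"older continuous in $[0,T]\times\Rd$,
then the system has a fundamental matrix with Gaussian upper bounds. The Cauchy
problem has a unique bounded classical solution for every datum in
$C_b(\Rd;\Rm)$, and the variation-of-constants formula holds. If the coefficients
are locally H\"older continuous, the interior Schauder estimates hold.
Consequently, a bounded family of solutions in $(s,T]\times\Rd$ is relatively
compact in $C^{1,2}$ on compact subsets, provided that the local H\"older norms
of the coefficients are uniformly bounded. See \cite{Eid} and
\cite[Chapter 9]{Fri}.

\smallskip
(A2) Let $\vv$ be a classical solution in $(-1,0]\times B_1$ of a homogeneous
system with bounded coefficients, whose leading coefficients are Lipschitz
continuous in $x$, uniformly in $t$. Then, for $1<q<\infty$,
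\[
\|\vv\|_{W^{1,2}_q((-1/4,0)\times B_{1/2})}\le c\|\vv\|_\infty .
\]
The constant depends only on $d,m,q$, the ellipticity constant, the bounds of the
coefficients and the Lipschitz constant. No regularity in time is involved. This
is the usual localization of the $L^q$-estimate of Dong and Kim \cite{DK}. Taking
$q>d+2$, we get bounds for $\vv$ and $D\vv$ in a H\"older norm, up to $t=0$.

\smallskip
(A3) Let $O\Subset O'$ be two balls, and let $\vartheta\in C_c^\infty(O')$ be
equal to one in $O$. Let $\G_0(t,s)$ be the evolution operator of a system with
bounded H\"older continuous coefficients and no lower-order terms, whose principal
part agrees with that of $\A$ in $O'$. If $\uu$ solves $D_t\uu=\A\uu$ in
$(s,t]\times O'$, is bounded, and is continuous up to time $s$ with
$\uu(s,\cdot)=\f$, then
\[
\sup_O|\uu(t,\cdot)-\G_0(t,s)(\vartheta\f)|\le
c\sqrt{t-s}\sup_{[s,t]\times O'}|\uu| .
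\]
The constant is independent of $s$, and it depends on the lower-order coefficients
only through their sup-norms in $[0,T]\times O'$. Indeed, $\vartheta\uu$ solves
the system associated with $\G_0$, with a source term which involves only $\uu$
and $D\uu$ on the support of $\vartheta$. By (A2) and scaling, this term is bounded
at time $r$ by $c(r-s)^{-1/2}\sup|\uu|$. The estimate follows from the
variation-of-constants formula.

\end{document}
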